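\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator*{\Av}{Av}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Pointwise averages for distal nilpotent actions]{Pointwise multiple averages for distal transformations generating a nilpotent group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Furstenberg--Bergelson--Leibman conjecture for linear iterates on measurable distal systems. If $T_1,\ldots,T_d$ are distal transformations of $(X,\mu)$ generating a nilpotent group of any step, then
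\[\frac1N\sum_{n=0}^{N-1}f_1(T_1^nx)\cdots f_d(T_d^nx)\]
has a limit almost everywhere for all bounded $f_1,\ldots,f_d$. Outside a single null set, the same holds with any nilsequence as a weight. We also prove the analogous convergence theorem for any number of commuting actions of a countable amenable group on a distal system.
\end{abstract}

\maketitle

\section{Introduction}

Let $T_1,\ldots,T_d$ be invertible measure preserving transformations of a probability space $(X,\mu)$. A basic problem of ergodic theory is to decide for which transformations, and in which sense, the averages
\begin{equation}\label{eq:main}
\frac1N\sum_{n=0}^{N-1}f_1(T_1^nx)\cdots f_d(T_d^nx),\qquad f_1,\ldots,f_d\in L^\infty(\mu),
\end{equation}
have a limit. For convergence in norm, the natural hypothesis is that the transformations generate a nilpotent group. Bergelson and Leibman \cite{BL} proved convergence under this hypothesis for $d=2$, and showed that it can fail for solvable groups. Walsh \cite{W} proved it for every $d$, also with polynomial iterates. The assertion that Walsh's theorem holds almost everywhere is the Furstenberg--Bergelson--Leibman conjecture (see \cite[Section 5.5]{BL}, \cite{KMPWW} and \cite[Problem 14]{KKS}).

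Most of the progress on this conjecture concerns commuting transformations. Bourgain \cite{B} treated two powers of one transformation. After the work of Krause, Mirek and Tao \cite{KMT}, polynomials of distinct degrees were treated by Kosz, Mirek, Peluse, Wan and Wright \cite{KMPWW}. A recent preprint \cite{O} deals with consecutive powers of a mixing transformation. For distal systems, \eqref{eq:main} was shown to converge almost everywhere by Huang, Shao and Ye \cite{HSY} when $T_i=T^i$, and by Donoso and Sun for two \cite{DS1} and then for any number \cite{DS2} of commuting transformations. For noncommutative groups, the conjecture is known on nilsystems \cite{Le}, and for one function when the group has step two \cite{IMMS}.

Here we settle the distal case of \eqref{eq:main} for all nilpotent groups. Definitions are given in Section \ref{sec:background}.

\begin{thm}\label{thm:1}
Let $T_1,\ldots,T_d$ be measure preserving transformations of $(X,\mu)$ generating a nilpotent group $G$. Assume that $(X,\mu,G)$ is ergodic and distal or, more generally, that each system $(X,\mu,T_i)$ is distal. Then for all $f_1,\ldots,f_d\in L^\infty(\mu)$, the averages \eqref{eq:main} converge for $\mu$-a.e. $x\in X$.
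\end{thm}

There is also a Wiener--Wintner form of this result. For powers of one transformation, statements of this kind appear in \cite{X}.

\begin{thm}\label{thm:2}
Under the hypotheses of Theorem \ref{thm:1}, for all $f_1,\ldots,f_d\in L^\infty(\mu)$ there is a set $X_0$ of full measure such that
\[\frac1N\sum_{n=0}^{N-1}\psi(n)f_1(T_1^nx)\cdots f_d(T_d^nx)\]
converges for every $x\in X_0$ and every nilsequence $\psi$.
\end{thm}

The method applies as well to the averages over amenable groups whose convergence in norm is due to Zorin-Kranich \cite{ZK} and Austin \cite{A2}.

\begin{thm}\label{thm:3}
Let $(F_N)$ be a tempered left F\o lner sequence in a countable amenable group $\Gamma$. Let $T_1,\ldots,T_d$ be commuting actions of $\Gamma$ on $(X,\mu)$ which together form an ergodic distal $\Gamma^d$-system. Then for all $f_1,\ldots,f_d\in L^\infty(\mu)$,
\[\frac1{|F_N|}\sum_{n\in F_N}f_1(T_1^nx)f_2(T_1^nT_2^nx)\cdots f_d(T_1^n\cdots T_d^nx)\]
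converges for $\mu$-a.e. $x\in X$.
\end{thm}

These results do not give the whole conjecture: the proof uses both distality and the linearity of the iterates.

The strategy is that of Donoso and Sun \cite{DS1}, who built on \cite{HSY}. One passes to a magic extension, in the sense of Host \cite{H}, where the averages over a characteristic factor become averages of a simpler kind. One then takes a topological model and proves, one isometric extension at a time, that the empirical measures of a typical orbit have a single limit point.

Host's construction requires commutativity. We replace it by an extension built from Walsh's reduction \cite{W}, in the spirit of Austin's treatment of that reduction by couplings \cite{A1}. This extension carries new transformations, and we have no distality for the enlarged action. We therefore ask only that each function be distal for the transformation which is applied to it. This hypothesis survives the extension, and it is enough for the lifting argument. The averages on the extension may have more terms than the original ones, but the new terms are close to the old ones with respect to a central series, and this makes the process terminate.

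In Section \ref{sec:model} we construct the extension and the model, and use them to remove one transformation from an average. In Section \ref{sec:pointwise} we iterate this step and deduce the three theorems.

\section{Background and notation}\label{sec:background}

\subsection{Systems and generic points}
A \emph{system} $(X,\mu,G)$ is a measure preserving Borel action of a countable group $G$ on a standard Borel probability space. It need not be ergodic or faithful. Elements of $L^\infty(\mu)$ are represented by bounded complex Borel functions, and factors are identified with invariant $\sigma$-algebras.

We fix a countable amenable group $\Gamma$, written multiplicatively with identity $e$. F\o lner sequences are left F\o lner sequences: $|nI_j\triangle I_j|/|I_j|\to0$ for all $n\in\Gamma$. We fix one, $(F_N)$, which is \emph{tempered}, that is, $|\bigcup_{M<N}F_M^{-1}F_N|=O(|F_N|)$. We write $\Av_{n\in I}$ for $|I|^{-1}\sum_{n\in I}$.

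For $T\in\Hom(\Gamma,G)$ we write $T^n=T(n)$ and $T^{-n}=(T^n)^{-1}$. We let $\I(T)$ be the $\sigma$-algebra of $T$-invariant sets and $\mu=\int\mu^T_x\,d\mu(x)$ the corresponding ergodic decomposition. For Theorems \ref{thm:1} and \ref{thm:2} one only needs $\Gamma=\mathbb Z$ and $F_N=\{0,\ldots,N-1\}$, in which case $\Hom(\Gamma,G)$ is identified with $G$.

\begin{thm}[Lindenstrauss \cite{Li}]\label{thm:L}
For $f\in L^1(\mu)$ and $\mu$-a.e. $x$,
\[\lim_{N\to\infty}\Av_{n\in F_N}f(T^nx)=\E(f\mid\I(T))(x)=\int f\,d\mu_x^T.\]
\end{thm}

A \emph{topological system} $(Z,R)$ is an action of $\Gamma$ by homeomorphisms of a compact metric space. Every weak limit point of the measures $\Av_{n\in F_N}\delta_{R^nz}$ is invariant. If these measures converge, then $z$ is \emph{generic} for their limit.

We also write $R$ for the diagonal action on $Z^k$. We call $(Z,R)$ \emph{admissible} if, for every $k\geq1$, every point of $Z^k$ is generic for some measure. The one point system is admissible.

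If $D\subset\mathbb C$ is a closed disc, the \emph{shift} on $D^\Gamma$ is the action $(\sigma^kw)(n)=w(nk)$.

\subsection{Distal systems and distal functions}
A factor map $X\to Y$ of ergodic $G$-systems is \emph{isometric} if $X$ is isomorphic over $Y$ to a skew product
\[Y\times K/L,\qquad g(y,t)=(gy,\rho(g,y)t).\]
Here $K$ is a compact metrizable group, $L$ is a closed subgroup, $\rho$ is a measurable cocycle with values in $K$, and $K/L$ carries its Haar measure $m$.

The factor map is \emph{distal} if there is a tower of factors $(X_\alpha)_{\alpha\leq\eta}$, with $\eta$ a countable ordinal, such that $X_0=Y$, $X_\eta=X$, each $X_{\alpha+1}\to X_\alpha$ is isometric, and inverse limits are taken at limit ordinals. An ergodic system is \emph{distal} if it is a distal extension of a point. A general system is \emph{distal} if almost all its ergodic components are.

We use the following parts of the Furstenberg--Zimmer theory.

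\begin{prop}[\cite{Z}; {\cite[Chapters 9 and 10]{G}}]\label{prop:FZ}
Let $(X,\mu,G)$ be ergodic.
\begin{enumerate}
\item A factor of a distal factor of $X$ is distal, and so is the join of two distal factors.
\item If $\mathcal F$ is a distal factor and $\Y$ is any factor, then $\mathcal F\vee\Y$ is a distal extension of $\Y$.
\item If $\mu$ has no atoms, then $X$ is distal if and only if it has a \emph{separating sieve}. This means a decreasing sequence of sets $A_i$ with $0<\mu(A_i)\to0$, together with a conull set $X'$, such that $x,x'\in X'$ are equal whenever for each $i$ some $g\in G$ sends both into $A_i$.
\end{enumerate}
\end{prop}

For (2), recall that an extension is isometric exactly when it is generated by invariant modules of finite rank over the base. This property is preserved when both terms are joined with $\Y$.

\begin{defn}
Let $(X,\mu,G)$ be a system and $T\in\Hom(\Gamma,G)$. A function $f\in L^\infty(\mu)$ is \emph{$T$-distal} if, for $\mu$-a.e. $x$, the factor of $(X,\mu_x^T,T)$ generated by $f$ is distal.
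\end{defn}

\begin{lem}\label{lem:distal}
\begin{enumerate}
\item The $T$-distal functions are closed under products, complex conjugation and composition with each $T^k$. If $(X,\mu,T)$ is distal, every bounded function is $T$-distal.
\item Let $\wt T$ be an action of $\Gamma$ on $(\wt X,\wt\mu)$, and let $q\colon\wt X\to X$ satisfy $q_*\wt\mu=\mu$. If $f$ is $T$-distal and $\wt f(\wt T^n\xi)=f(T^nq\xi)$ for all $n$ and a.e. $\xi$, then $\wt f$ is $\wt T$-distal.
\item If $(X,\mu,G)$ is ergodic and distal, then $(X,\mu,T)$ is distal for every $T\in\Hom(\Gamma,G)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from Proposition \ref{prop:FZ}(1).

By Theorem \ref{thm:L}, for a.e. $x$ the factor of $(X,\mu^T_x,T)$ generated by $f$ is the shift, endowed with the measure for which the sequence $(f(T^nx))_{n\in\Gamma}$ is generic. So this factor is determined by the sequence, which gives (2).

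Part (3) is proved as in \cite[Proposition 4.9]{DS1}. An ergodic system with an atom is finite, hence distal. So we may assume that $\mu$ has no atoms, and take a separating sieve $(A_i)$, $X'$. Almost every $T$-ergodic component $\nu$ gives full measure to $X'$ and to each set $\bigcup_{g\in G}gA_i$. If $\nu$ has no atoms, choose inductively $g_i\in G$ and decreasing sets $B_i\subseteq g_iA_i$ with $0<\nu(B_i)\leq2^{-i}$. If $T^n$ sends two points into $B_i$, then $g_i^{-1}T^n$ sends them into $A_i$. Thus $(B_i)$, $X'$ is a separating sieve for $(X,\nu,T)$.
\end{proof}

\section{Building the extension and the topological model}\label{sec:model}

In this section $G$ is an arbitrary countable group, and $(Z,R)$ is a fixed admissible system.

\begin{defn}\label{def:good}
Let $\cT\subset\Hom(\Gamma,G)$ be finite. A \emph{$\cT$-sequence} on a system $(X,\mu,G)$ is a function on $X\times\Gamma$ of the form
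\begin{equation}\label{eq:seq}
a(x,n)=b(x)\,\Phi(R^n\zeta(x))\prod_{S\in\cT}f_S(S^nx),
\end{equation}
where $b\in L^\infty(\mu)$, $\zeta\colon X\to Z^k$ is Borel for some $k\geq 1$, $\Phi\in C(Z^k)$, and each $f_S$ is $S$-distal.

The pair $(G,\cT)$ is \emph{good} if $\Av_{n\in F_N}a(x,n)$ converges almost everywhere for every $\cT$-sequence on every $G$-system.
\end{defn}

No equivariance is required of $\zeta$. By Lemma \ref{lem:distal}(1), the $\cT$-sequences are closed under products, complex conjugation and the translations $a(x,n)\mapsto a(x,kn)$. By admissibility, $(G,\emptyset)$ is good.

\begin{defn}\label{def:red}
Let $T\in\cT$, $\cS=\cT\setminus\{T\}$ and $r\geq1$. In the group of all maps $\Gamma^r\to G$, with pointwise multiplication, identify $G$ with the constant maps and put
\[U_{l,S}(h_1,\ldots,h_r)=S^{h_l}T^{-h_l}\qquad(1\leq l\leq r,\ S\in\cS).\]
Let $G^{(r)}$ be the countable group generated by $G$ and these maps, and let
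\[\cT^{(r)}=\cS\cup\{U_{l,S}^{-1}\,S\,U_{l,S}\colon 1\leq l\leq r,\ S\in\cS\}\subset\Hom(\Gamma,G^{(r)}).\]
The pairs $(G^{(r)},\cT^{(r)})$, $r\geq 1$, are the \emph{reductions of $(G,\cT)$ at $T$}.
\end{defn}

This section is devoted to the following statement.

\begin{thm}\label{thm:step}
Let $T\in\cT$. If all the reductions of $(G,\cT)$ at $T$ are good, then $(G,\cT)$ is good.
\end{thm}

Until the end of the section we fix $T\in\cT$, the set $\cS=\cT\setminus\{T\}$ and a system $(X,\mu,G)$, and we assume that all the reductions at $T$ are good.

\subsection{Dual functions and magic extensions}

\begin{defn}
A \emph{dual function} is a weak limit in $L^2(\mu)$ of functions
\begin{equation}\label{eq:dual}
u_j(x)=\Av_{h\in I_j}c_j(T^{-h}x)\,a(T^{-h}x,h),
\end{equation}
where $a$ is an $\cS$-sequence, $(I_j)$ is any F\o lner sequence, and the $c_j$ are Borel functions with $|c_j|\leq1$. We let $\Y$ be the $\sigma$-algebra generated by the dual functions.
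\end{defn}

Dual functions are bounded, and their complex conjugates are dual functions. Replacing $h$ by $nh$ in \eqref{eq:dual} and using the F\o lner property, we get for each fixed $n\in\Gamma$
\begin{equation}\label{eq:shift}
u_j(T^nx)=\Av_{h\in I_j}c_j(T^{-h}x)\,a(T^{-h}x,nh)+o(1)
\end{equation}
as $j\to\infty$, uniformly in $x$.

\begin{lem}\label{lem:char}
The $\sigma$-algebra $\Y$ is $T$-invariant and contains $\I(T)$. If $a$ is an $\cS$-sequence and $g\in L^\infty(\mu)$ satisfies $\E(g\mid\Y)=0$, then
\begin{equation}\label{eq:char}
\lim_{M\to\infty}\ \sup_{n\in\Gamma}\ \Bigl\|\Av_{k\in F_M}a(\cdot,kn)\cdot g\circ T^{kn}\Bigr\|_{L^2(\mu)}=0.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:shift}, if $u$ is a dual function then so is $u\circ T^n$. Taking $a=1$ and $c_j=1_A$ shows that $1_A$ is a dual function for every $A\in\I(T)$.

Suppose that \eqref{eq:char} fails. The averages are uniformly bounded, so there are $\delta>0$ and sets $I_j=F_{M_j}n_j$, with $M_j\to\infty$, such that
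\[\Bigl\|\Av_{h\in I_j}a(\cdot,h)\cdot g\circ T^h\Bigr\|_{L^1(\mu)}\geq\delta.\]
The sets $I_j$ form a F\o lner sequence. Choose $c_j$ of modulus one whose product with this average is nonnegative, and define $u_j$ by \eqref{eq:dual}. By invariance of $\mu$, we have $\int gu_j\,d\mu\geq\delta$. A subsequence of $(u_j)$ converges weakly to a dual function $u$. Then $\int gu\,d\mu\geq\delta$, which contradicts $\E(g\mid\Y)=0$.
\end{proof}

The next proposition provides our substitute for the magic extension. It expresses the $T$-orbit of a product of dual functions by means of the reduced family.

\begin{prop}\label{prop:magic}
Let $v$ be a product of $r$ dual functions. There are a system $(\wt X,\wt\mu,G^{(r)})$, a factor map $\pi\colon\wt X\to X$ for the actions of $G$, and a $\cT^{(r)}$-sequence $\wt a$ on $\wt X$ such that
\[v\circ T^n=\E\bigl(\wt a(\cdot,n)\mid X\bigr)\qquad\text{for all }n\in\Gamma.\]
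\end{prop}

\begin{proof}
Write $v=u^{1}\cdots u^{r}$, where $u^l$ is the weak limit of functions $u^l_j$ of the form \eqref{eq:dual}, with data $I_{l,j}$, $c_{l,j}$ and
\[a_l(x,n)=b_l(x)\,\Phi_l(R^n\zeta_l(x))\prod_{S\in\cS}f_{l,S}(S^nx).\]
Multiplication by a bounded function is weakly continuous, and the weak topology is metrizable on bounded subsets of $L^2(\mu)$. So, passing to subsequences successively for $l=2,\ldots,r$, we may assume that $u^1_j\cdots u^r_j\to v$ weakly.

Put $Q_j=I_{1,j}\times\cdots\times I_{r,j}$ and $\Phi=\Phi_1\otimes\cdots\otimes\Phi_r$. For $h\in Q_j$ put
\[\beta_{j,h}(x)=\prod_{l=1}^r(c_{l,j}b_l)(T^{-h_l}x),\qquad \zeta_h(x)=\bigl(R^{h_l}\zeta_l(T^{-h_l}x)\bigr)_{1\leq l\leq r}.\]
These maps take values in a fixed closed disc $D$ and a fixed power $Z^k$, respectively. By \eqref{eq:shift}, for every $n\in\Gamma$ the function $v\circ T^n$ is the weak limit of
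\begin{equation}\label{eq:prod}
\Av_{h\in Q_j}\beta_{j,h}(x)\,\Phi(R^n\zeta_h(x))\prod_{l,S}f_{l,S}\bigl(S^nU_{l,S}(h)x\bigr).
\end{equation}

Give $X$ a compact metric topology which generates its Borel sets. Let
\[\wt X=(X\times D\times Z^k)^{G^{(r)}},\]
with the continuous action $(\tau\xi)_\gamma=\xi_{\gamma\tau}$ of $G^{(r)}$. Denote by $(\pi(\xi),\beta(\xi),\zeta(\xi))$ the coordinate of $\xi$ at the identity. Define $\iota_{j,h}\colon X\to\wt X$ by
\[\iota_{j,h}(x)_\gamma=\bigl(\gamma(h)x,\ \beta_{j,h}(\gamma(h)x),\ \zeta_h(\gamma(h)x)\bigr).\]
We have $\iota_{j,h}(\tau(h)x)=\tau\iota_{j,h}(x)$, so the measures $\wt\mu_j=\Av_{h\in Q_j}(\iota_{j,h})_*\mu$ are $G^{(r)}$-invariant. Let $\wt\mu$ be the limit of a weakly convergent subsequence. It is also invariant.

For $\gamma\in G^{(r)}$, the continuous map $\xi\mapsto\pi(\gamma\xi)$ sends every $\wt\mu_j$, and hence $\wt\mu$, to $\mu$. For $g\in G$, the map $\xi\mapsto(\pi(\xi),\pi(g\xi))$ sends all these measures to the image of $\mu$ under $x\mapsto(x,gx)$. So $\pi$ is a factor map for the actions of $G$. Set
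\[\wt a(\xi,n)=\beta(\xi)\,\Phi(R^n\zeta(\xi))\prod_{l,S}f_{l,S}\bigl(\pi(S^nU_{l,S}\xi)\bigr).\]
For $\varphi\in L^\infty(\mu)$, the integral of $\varphi$ against \eqref{eq:prod} is exactly $\int\varphi\circ\pi\cdot\wt a(\cdot,n)\,d\wt\mu_j$. Along our subsequence this converges to the same integral with respect to $\wt\mu$. Indeed, this is clear when $\varphi$ and the $f_{l,S}$ are continuous. In general we approximate them in $L^1(\mu)$ by continuous functions with the same bounds; the error is uniform in $j$ because each $\pi(\gamma\xi)$ has law $\mu$. Therefore
\[\int\varphi\cdot v\circ T^n\,d\mu=\int\varphi\circ\pi\cdot\wt a(\cdot,n)\,d\wt\mu,\]
which is the required identity.

It remains to see that $\wt a$ is a $\cT^{(r)}$-sequence. Put $S'=U_{l,S}^{-1}SU_{l,S}$ and $f'=f_{l,S}\circ\pi\circ U_{l,S}$. Then, almost everywhere,
\[f'(S'^n\xi)=f_{l,S}\bigl(\pi(S^nU_{l,S}\xi)\bigr)=f_{l,S}\bigl(S^n\pi(U_{l,S}\xi)\bigr).\]
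By Lemma \ref{lem:distal}(2), $f'$ is $S'$-distal. If several of the homomorphisms $S'$ coincide, we multiply the corresponding functions.
\end{proof}

\begin{cor}\label{cor:base}
If $a$ is an $\cS$-sequence and $v\in L^\infty(\Y)$, then $\Av_{n\in F_N}a(x,n)v(T^nx)$ converges for $\mu$-a.e. $x$.
\end{cor}

\begin{proof}
Suppose first that $v$ is a product of $r$ dual functions, and apply Proposition \ref{prop:magic}. Since $\cS\subseteq\cT^{(r)}$, the function $a(\pi\xi,n)\wt a(\xi,n)$ agrees almost everywhere with a $\cT^{(r)}$-sequence. Its averages converge $\wt\mu$-a.e., because the reductions are good. Their conditional expectations on $X$ are the averages in the statement, and these converge almost everywhere by the conditional dominated convergence theorem.

The linear combinations of such products form a self-adjoint unital algebra which generates $\Y$. Hence they are dense in $L^1(\Y)$. If $v\in L^\infty(\Y)$ and $v'$ is in this algebra, Theorem \ref{thm:L} gives
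\[\limsup_{N\to\infty}\Bigl|\Av_{n\in F_N}a(x,n)(v-v')(T^nx)\Bigr|\leq\|a\|_\infty\,\E\bigl(|v-v'|\bigm|\I(T)\bigr)(x)\]
almost everywhere. So the limiting oscillation of the averages for $v$ has integral at most $2\|a\|_\infty\|v-v'\|_{L^1(\mu)}$, which is arbitrarily small.
\end{proof}

\subsection{The topological model}
Fix a $\cT$-sequence and write it as
\[a_0(x,n)f(T^nx),\]
where $a_0$ is an $\cS$-sequence and $f$ is $T$-distal. From now on the only action on $X$ that we use is $T$, and we write $\mu_x=\mu_x^T$.

Choose a separable unital $C^*$-subalgebra $\mathcal C$ of $L^\infty(\mu)$ which contains $f$, is dense in $L^2(\mu)$, and is stable under $T$ and under $\E(\cdot\mid\Y)$. It is obtained by closing a countable set under countably many operations and taking the norm closure. The spectra of $\mathcal C$ and of $\mathcal C\cap L^\infty(\Y)$ are topological models for $(X,\mu,T)$ and its factor $\Y$. After a measurable isomorphism we may therefore assume that:
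\begin{itemize}
\item $p\colon(X,T)\to(Y,T)$ is a continuous factor map of topological systems which generates $\Y$;
\item $f\in C(X)$;
\item the conditional expectation on $Y$ restricts to a contraction $P\colon C(X)\to C(Y)$.
\end{itemize}

Let $V=D^\Gamma$, where $D$ is a closed disc containing the values of $a_0$, and put $w_x=(a_0(x,n))_{n\in\Gamma}\in V$. A \emph{monomial} on $V$ is a finite, possibly empty, product of coordinate functions and their conjugates. There are countably many monomials, and their span is dense in $C(V)$. For each monomial $\psi$, the function
\[a_\psi(x,n)=\psi(\sigma^nw_x)\]
is an $\cS$-sequence.

\begin{prop}\label{prop:model}
For $\mu$-a.e. $x$, the following hold.
\begin{enumerate}
\item The point $x$ is generic for the ergodic measure $\mu_x$. For every $g\in C(X)$, the conditional expectation of $g$ on $Y$ under $\mu_x$ is $Pg$.
\item The point $(w_x,px)$ is generic for a measure $\omega_x$ on $V\times Y$, whose marginal on $Y$ is $p_*\mu_x$.
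\item Let $\lambda_x$ be the relatively independent joining of $\omega_x$ and $\mu_x$ over $Y$, that is, the measure on $V\times X$ given by
\[\int\psi\otimes g\,d\lambda_x=\int\psi\otimes Pg\,d\omega_x.\]
Then every $(\sigma\times T)$-invariant function in $L^2(\lambda_x)$ is measurable with respect to $V\times Y$.
\end{enumerate}
\end{prop}

\begin{proof}
Genericity in (1) follows from Theorem \ref{thm:L}. Let $g\in C(X)$ and $v\in C(Y)$. The function $(g-Pg\circ p)\cdot v\circ p$ has zero conditional expectation on $\Y$, and hence on $\I(T)$. So its integral against $\mu_x$ vanishes for a.e. $x$. Letting $g$ and $v$ run through countable dense sets proves (1).

For (2), apply Corollary \ref{cor:base} to the sequences $a_\psi$ and to a countable dense subset of $C(Y)$.

We turn to (3). For a monomial $\psi$ and $g\in C(X)$, we have
\begin{equation}\label{eq:mean}
\begin{split}
\int\Bigl(\int\psi\otimes g\,d\lambda_x\Bigr)d\mu(x)
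&=\lim_{N\to\infty}\int\Av_{n\in F_N}a_\psi(x,n)\,Pg(pT^nx)\,d\mu(x)\\
&=\lim_{N\to\infty}\int\Av_{n\in F_N}\psi(\sigma^nw_x)\,g(T^nx)\,d\mu(x).
\end{split}
\end{equation}
The first equality follows from (2) and dominated convergence. The second follows from Lemma \ref{lem:char}, applied to $g-Pg\circ p$.

Suppose now that $Pg=0$, and put
\[\Psi_M=\Bigl|\Av_{k\in F_M}(\psi\circ\sigma^k)\otimes(g\circ T^k)\Bigr|^2.\]
This is a finite linear combination of functions to which \eqref{eq:mean} applies. Hence
\[\int\Bigl(\int\Psi_M\,d\lambda_x\Bigr)d\mu(x)=\lim_{N\to\infty}\Av_{n\in F_N}\Bigl\|\Av_{k\in F_M}a_\psi(\cdot,kn)\cdot g\circ T^{kn}\Bigr\|^2_{L^2(\mu)}.\]
Since \eqref{eq:char} is uniform in $n$, the right side tends to $0$ as $M\to\infty$. Thus $\inf_M\int\Psi_M\,d\lambda_x=0$ for a.e. $x$. On the other hand, for every $M$,
\[\bigl\|\E_{\lambda_x}(\psi\otimes g\mid\I(\sigma\times T))\bigr\|_{L^2(\lambda_x)}^2\leq\int\Psi_M\,d\lambda_x.\]
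Let $g$ run through a countable dense subset of $\ker P$. We find that, for a.e. $x$, the invariant functions in $L^2(\lambda_x)$ are orthogonal to all $\psi\otimes g$ with $g\in\ker P$.

For any $g\in C(X)$, the projection of $\psi\otimes g$ onto the orthogonal complement of $L^2(\omega_x)$ is $\psi\otimes(g-Pg\circ p)$. So the functions $\psi\otimes g$ with $g\in\ker P$ span a dense subspace of that complement, and (3) follows.
\end{proof}

\subsection{Uniqueness of the lift}
The next proof is the argument with weights of \cite[Section 4.3]{DS1} and \cite{HSY}, which goes back to Furstenberg \cite{F}. We give it in a form that requires only relative ergodicity.

\begin{prop}\label{prop:lift}
Let $\nu$ be an ergodic measure on $(X,T)$. Let $\omega$ be an invariant measure on $V\times Y$ with marginal $p_*\nu$, and let $\lambda$ be the relatively independent joining of $\omega$ and $\nu$ over $Y$. Assume that every invariant function in $L^2(\lambda)$ is measurable with respect to $V\times Y$.

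Let $\theta$ be an invariant measure on $V\times X$ which projects to $\omega$ and to $\nu$. If $X'$ is a factor of $(X,\nu,T)$ which is a distal extension of $Y$, then $\theta$ and $\lambda$ have the same image on $V\times X'$.
\end{prop}

\begin{proof}
Let $(X_\alpha)$ be a distal tower from $Y$ to $X'$. Let $\theta_\alpha$ and $\lambda_\alpha$ be the images of $\theta$ and $\lambda$ on $V\times X_\alpha$. They are well defined because both measures project to $\nu$. We prove by transfinite induction that $\theta_\alpha=\lambda_\alpha$. This holds for $\alpha=0$, and it passes to limit ordinals.

Assume that $\theta_\alpha=\lambda_\alpha$, and write $X_{\alpha+1}=X_\alpha\times K/L$. By relative independence, $\lambda_{\alpha+1}=\lambda_\alpha\times m$. The action on $V\times X_{\alpha+1}$ is
\[A^n(w,y,t)=(\sigma^nw,T^ny,\rho(n,y)t).\]
Let $\phi\geq0$ be a continuous function on $K$ which is invariant under conjugation and has Haar integral $1$. For a bounded Borel function $\Psi$ on $V\times X_{\alpha+1}$, put
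\[\Psi^\phi(w,y,t)=\int_K\Psi(w,y,kt)\phi(k)\,dk.\]
Define a probability measure $\theta^\phi$ by $\int\Psi\,d\theta^\phi=\int\Psi^\phi\,d\theta_{\alpha+1}$.

Conjugating the variable $k$ by $\rho(n,y)$ shows that $(\Psi\circ A^n)^\phi=\Psi^\phi\circ A^n$. So $\theta^\phi$ is invariant. If $\Psi\geq0$, then
\[\Psi^\phi(w,y,t)\leq\|\phi\|_\infty\int\Psi(w,y,t')\,dm(t').\]
As $\theta_\alpha=\lambda_\alpha$, this gives $\theta^\phi\leq\|\phi\|_\infty\lambda_{\alpha+1}$. The density of $\theta^\phi$ with respect to $\lambda_{\alpha+1}$ is thus a bounded invariant function, and by hypothesis it is a function on $V\times Y$. Both measures project to $\omega$, so the density is $1$. Hence $\theta^\phi=\lambda_{\alpha+1}$.

Since $K$ has a bi-invariant metric, we can choose such functions $\phi$ with supports shrinking to the identity. Then $\Psi^\phi\to\Psi$ uniformly whenever $\Psi(w,y,t)=\Psi_1(w,y)\Psi_2(t)$ with $\Psi_1$ bounded and $\Psi_2$ continuous. It follows that $\theta_{\alpha+1}=\lambda_{\alpha+1}$.
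\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:step}]
Let $x$ satisfy the conclusions of Proposition \ref{prop:model}, and be such that $f$ generates a distal factor of $(X,\mu_x,T)$. Almost every $x$ has these properties. Let $X'$ be the join of this factor with $Y$. By Proposition \ref{prop:FZ}(2), it is a distal extension of $Y$.

Let $\theta$ be any weak limit point of the measures
\[\Av_{n\in F_N}\delta_{(\sigma^nw_x,\,T^nx)}.\]
It is invariant, and it projects to $\omega_x$ and to $\mu_x$. By Proposition \ref{prop:lift}, $\theta$ and $\lambda_x$ agree on $V\times X'$. In particular they give the same integral to the continuous function $(w,y)\mapsto w(e)f(y)$. So the bounded sequence
\[\Av_{n\in F_N}a_0(x,n)f(T^nx)\]
has $\int w(e)f(y)\,d\lambda_x(w,y)$ as its only limit point, and therefore converges.
\end{proof}

\section{Pointwise results}\label{sec:pointwise}

\subsection{Proof of Theorem \ref{thm:1}}
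We prove a more general statement, valid for every $\Gamma$, $(F_N)$ and admissible $(Z,R)$. The induction is a version, for homomorphisms, of the complexity induction in \cite{W}.

\begin{thm}\label{thm:nil}
If $G$ is a countable nilpotent group and $\cT\subset\Hom(\Gamma,G)$ is finite, then $(G,\cT)$ is good.
\end{thm}

Fix $s\geq1$. By a \emph{filtered group} we mean a countable group with a series of normal subgroups
\[G=G_1\supseteq G_2\supseteq\cdots\supseteq G_{s+1}=\{1\},\qquad[G,G_k]\subseteq G_{k+1}\quad(1\leq k\leq s).\]
An \emph{enlargement} of $G$ is a filtered group $G'\supseteq G$ with $G'_k\cap G=G_k$ for all $k$.

For $S,S'\in\Hom(\Gamma,G)$, let $\ell(S,S')$ be the largest $k\leq s+1$ such that $S$ and $S'$ agree modulo $G_k$. It is unchanged by enlargements, it equals $s+1$ only if $S=S'$, and
\begin{equation}\label{eq:ultra}
\ell(S,S'')\geq\min\{\ell(S,S'),\ell(S',S'')\},
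\end{equation}
with equality when the two numbers on the right are different.

\begin{defn}
Let $C\in\Hom(\Gamma,G)$, and let $\cR\subset\Hom(\Gamma,G)\setminus\{C\}$ be finite. A \emph{$C$-descendant} of $(G,\cR)$ is a pair $(G',\cR')$, where $G'$ is an enlargement of $G$ and $\cR'\subset\Hom(\Gamma,G')$ is finite, such that each $S'\in\cR'$ has a \emph{parent} $S\in\cR$ with
\[\ell(S',S)>\ell(S,C).\]
\end{defn}

By \eqref{eq:ultra}, we have $\ell(S',C)=\ell(S,C)$ when $S$ is a parent of $S'$. It follows that a $C$-descendant of a $C$-descendant is a $C$-descendant. Also, $(G,\cR)$ is a $C$-descendant of itself.

\begin{lem}\label{lem:desc}
Let $G$ be filtered and $T\in\cT$. The reductions of $(G,\cT)$ at $T$ are $T$-descendants of $(G,\cT\setminus\{T\})$.
\end{lem}

\begin{proof}
Let $G^{(r)}_k$ consist of the elements of $G^{(r)}$ which take all their values in $G_k$. This makes $G^{(r)}$ an enlargement of $G$. Let $S\in\cT\setminus\{T\}$ and $k=\ell(S,T)\leq s$. Then $U_{l,S}\in G^{(r)}_k$, so $U_{l,S}$ is central modulo $G^{(r)}_{k+1}$. Hence $\ell(U_{l,S}^{-1}SU_{l,S},S)\geq k+1$. Thus $S$ is a parent of $U_{l,S}^{-1}SU_{l,S}$, as well as of itself.
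\end{proof}

\begin{lem}\label{lem:ind}
Let $1\leq k\leq s+1$. Let $G$ be filtered, let $\cT\subset\Hom(\Gamma,G)$ be finite, and let $C\in\Hom(\Gamma,G)$. Put
\[\cR=\{S\in\cT\colon\ell(S,C)<k\}.\]
If all the $C$-descendants of $(G,\cR)$ are good, then $(G,\cT)$ is good.
\end{lem}

\begin{proof}
We use downward induction on $k$. For $k=s+1$ we have $\cR=\cT\setminus\{C\}$. If $C\notin\cT$, then $(G,\cT)$ is one of the descendants. If $C\in\cT$, we apply Lemma \ref{lem:desc} and Theorem \ref{thm:step}.

Let $k\leq s$, and assume the lemma for $k+1$. We argue, for all $G$, $\cT$ and $C$ at once, by induction on the number $q$ of classes into which $\cT\setminus\cR$ is divided by the equivalence relation $\ell(S,S')\geq k+1$. If $q=0$, then $\cT=\cR$ and there is nothing to prove.

Let $q\geq1$. We may replace $C$ by an element of $\cT\setminus\cR$, since by \eqref{eq:ultra} this changes neither $\cR$ nor the numbers $\ell(S,C)$ for $S\in\cR$. Put $\cR_1=\{S\in\cT\colon\ell(S,C)\leq k\}$. By the case $k+1$, it is enough to prove that every $C$-descendant $(G',\cT')$ of $(G,\cR_1)$ is good.

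Let $\cR'=\{S'\in\cT'\colon\ell(S',C)<k\}$. The parents of its elements lie in $\cR$, so $(G',\cR')$ is a $C$-descendant of $(G,\cR)$. Consequently all the $C$-descendants of $(G',\cR')$ are good.

Each $S'\in\cT'\setminus\cR'$ has a parent $S\in\cT$ with $\ell(S,C)=k$ and $\ell(S',S)\geq k+1$. So $S'$ is equivalent to an element of $\cT\setminus\cR$ which is not equivalent to $C$. Thus $\cT'\setminus\cR'$ has at most $q-1$ classes, and $(G',\cT')$ is good by induction on $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nil}]
Filter $G$ by its lower central series, and apply Lemma \ref{lem:ind} with $k=1$ and any $C$. Then $\cR$ is empty. Its descendants are pairs $(G',\emptyset)$, which are good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Lemma \ref{lem:distal}(1) and (3), each $f_i$ is $T_i$-distal. So $\prod_if_i(T_i^nx)$ is a $\{T_1,\ldots,T_d\}$-sequence. Apply Theorem \ref{thm:nil} with $\Gamma=\mathbb Z$ and with $Z$ a point.
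\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}
Since the map $\zeta$ in \eqref{eq:seq} is arbitrary, the exceptional set can be made independent of the weight.

\begin{prop}\label{prop:WW}
Let $\Gamma=\mathbb Z$, let $(Z,R)$ be admissible, and let $T_i$ and $f_i$ be as in Theorem \ref{thm:1}. For $\mu$-a.e. $x$, the averages
\begin{equation}\label{eq:WW}
\frac1N\sum_{n=0}^{N-1}\Phi(R^nz)f_1(T_1^nx)\cdots f_d(T_d^nx)
\end{equation}
converge for all $z\in Z$ and all $\Phi\in C(Z)$.
\end{prop}

\begin{proof}
Since $C(Z)$ is separable, we may fix $\Phi$. The set $E$ of pairs $(x,z)$ for which \eqref{eq:WW} diverges is Borel. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{K}, its projection $E'\subseteq X$ is universally measurable, and there is a universally measurable map $\zeta\colon X\to Z$ with $(x,\zeta(x))\in E$ for all $x\in E'$. This map agrees almost everywhere with a Borel map. By Theorem \ref{thm:nil}, $(x,\zeta(x))\notin E$ for a.e. $x$. Hence $\mu(E')=0$.
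\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
A nilsequence is a uniform limit of sequences $\Phi(g^ny)$, where $H$ is a nilpotent Lie group, $\Lambda$ is a discrete cocompact subgroup, $g\in H$, $y\in H/\Lambda$ and $\Phi\in C(H/\Lambda)$. It is enough to treat these basic sequences, and we may take $H$ connected and simply connected (see \cite[Section 1]{Le}). By Mal'cev's theorem \cite{M}, the pair $(H,\Lambda)$ is then determined by the finitely generated nilpotent group $\Lambda$. So there are countably many such pairs up to isomorphism.

For a compact set $B\subset H$, let $Z=B\times H/\Lambda$ and $R(g,y)=(g,gy)$. Every point of a nilmanifold is generic, under every translation, for some measure \cite{Le}. Applying this to the powers of $H/\Lambda$ shows that $(Z,R)$ is admissible. Since $H$ is $\sigma$-compact, countably many admissible systems produce all the basic sequences. We intersect the corresponding conull sets given by Proposition \ref{prop:WW}.
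\end{proof}

\subsection{Proof of Theorem \ref{thm:3}}

\begin{prop}\label{prop:amen}
Let $G$ be a countable group, and let $T_1,\ldots,T_d\in\Hom(\Gamma,G)$ have pairwise commuting images. Put $S_i^n=T_1^n\cdots T_i^n$. Then $(G,\{S_1,\ldots,S_d\})$ is good.
\end{prop}

\begin{proof}
We use induction on $d$, for all $G$ at once. The case $d=0$ is admissibility. If $S_d=S_i$ for some $i<d$, the induction hypothesis applies directly. Otherwise consider a reduction at $S_d$. For $i<d$, the element
\[U_{l,S_i}(h)=S_i^{h_l}S_d^{-h_l}=(T_{i+1}^{h_l}\cdots T_d^{h_l})^{-1}\]
commutes with every $S_i^n$. So the reduction is $(G^{(r)},\{S_1,\ldots,S_{d-1}\})$, which is good by induction. Theorem \ref{thm:step} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Take $G=\Gamma^d$ and let $Z$ be a point. By Lemma \ref{lem:distal}(1) and (3), each $f_i$ is $S_i$-distal. The result follows from Proposition \ref{prop:amen}.
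\end{proof}

\end{document}
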